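\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf X}
\newcommand{\ev}{\mathrm{ev}}
\begin{document}

\begin{center}
{\Large\bf A Gaussian approximation of fractional Brownian motion\\ with convergent iterated integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
For every Hurst index $\alpha\in(0,1)$ we construct a smooth causal linear filter with the following property. When it is applied to fractional Brownian motion at scale $\eps$, the ordinary iterated integrals of the output converge to a rough path as $\eps\to0$, at the optimal polynomial rate. The barrier $\alpha=1/4$ can therefore be crossed by Gaussian approximations. If $1/\alpha$ is not an integer, the same filter works for every $\alpha$-H\"older path. For $\alpha\le1/4$ we show that such an approximation can have neither stationary increments nor integrable memory. We also determine which rough paths over fractional Brownian motion are limits of linear approximations.
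\end{quote}

\noindent{\bf Keywords:} fractional Brownian motion, rough paths, Wong--Zakai approximation, Wiener chaos, Chow's theorem, renormalization

\tableofcontents

\section{Introduction}

Let $\Gamma:\R\to\R^d$ be an $\alpha$-H\"older path, $0<\alpha<1$, and put $N=\lfloor1/\alpha\rfloor$. A differential equation driven by $\Gamma$ acquires a meaning once values have been assigned to the iterated integrals of $\Gamma$ up to order $N$. Such an assignment is a \emph{rough path over} $\Gamma$ (Definition \ref{def:rp}). The most direct way to obtain one is to smooth $\Gamma$, compute the integrals, and remove the smoothing. For a two-sided fractional Brownian motion (fBm) $B$ with Hurst index $\alpha$ and $d\ge2$ independent components, piecewise linear interpolation succeeds exactly when $\alpha>1/4$ \cite{CQ}.

Below this threshold rough paths still exist \cite{LV,BZ}. Explicit ones were built by Unterberger, using Fourier normal ordering \cite{U1,U2} and BPHZ renormalization \cite{U3}, and by Nualart and Tindel \cite{NT}. The main theorem of \cite{U3} gives, for $1/\alpha\notin\mathbb N$, a rough path over $B$ whose $n$-th level is a Wiener polynomial of degree $n$ with second moment $O(|t-s|^{2n\alpha})$. The strongest result of this kind known to us is due to Xu \cite{Xu}. It covers all $\alpha\le1/4$, including integer $1/\alpha$, and the rough path is in addition adapted, stationary and self-similar. In the other direction, Chevyrev and Ferrucci \cite{CF} and Han \cite{Han} proved that for $\alpha\le1/4$ the area over $[s,t]$ cannot be a function of the increments on $[s,t]$ alone.

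These constructions produce substitutes for the iterated integrals. The substitutes can afterwards be approximated by true integrals, along sub-Riemannian geodesics \cite{FV} or adapted piecewise linear paths \cite{Xu}, but those results do not provide Gaussian approximating paths. The lack of a \emph{Gaussian} approximation with convergent iterated integrals is pointed out in the introductions of \cite{U3} and \cite{MU1}. It led Magnen and Unterberger \cite{MU1,MU2} to non-Gaussian approximations, with which they obtain the L\'evy area for $1/8<\alpha<1/4$ as a limit in law. Hairer \cite{Ha} keeps Gaussianity by multiplying mollified fBm by a vanishing constant, and the limit is then a rough path over the zero path.

We show that Gaussian approximations exist for every $\alpha$. The starting point is elementary. If $U,V$ are jointly Gaussian vectors, the parallelogram with sides $U,V,-U,-V$ is a Gaussian loop, and its area $[U,V]$ is quadratic in the noise. So a random counterterm in a higher chaos can be carried by a Gaussian path. The proof then has two parts:

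-- finding counterterms which are multilinear in smooth averages of the path;

-- realizing them \emph{exactly} by loops. We draw the loops once and for all in a space of deterministic test functions, so that the result is linear in the path.

Let $m$ be the largest integer with $m\alpha<1$. We call $\alpha$ \emph{critical} if $\alpha=1/N$. Thus $m=N-1$ for critical $\alpha$, and $m=N$ otherwise. A \emph{filter} is a function $k\in C^\infty(\R^2,\R)$ such that
\begin{equation}\label{filter}
\begin{gathered}
k(t+1,u+1)=k(t,u),\qquad k(t,u)=0\ \text{ for }u\ge t,\\
|\partial_t^i\partial_u^jk(t,u)|\le C_{i,j,\kappa}(1+|t-u|)^{-\kappa-j}\qquad(i,j\ge0,\ \kappa<1/m).
\end{gathered}
\end{equation}
Call a continuous path $\Gamma$ \emph{tempered} if $|\Gamma_u|=O(|u|^{\kappa})$ at infinity for some $\kappa<1/m$. Almost every path of $B$ is tempered. For a tempered path we write $\int\phi\,d\Gamma:=-\int\phi'(u)\Gamma_u\,du$ and define a smooth path $\Gamma^\eps$ by
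\begin{equation}\label{approx}
\Gamma^\eps_0=0,\qquad \dot\Gamma^\eps_t=\frac1\eps\int k\Big(\frac t\eps,\frac u\eps\Big)\,d\Gamma_u .
\end{equation}
Then $B^\eps$ is a smooth centered Gaussian process with independent, identically distributed components, and $\dot B^\eps$ is adapted. The classical schemes also have the form \eqref{approx}. Mollification corresponds to $k(t,u)=\rho(t-u)$, and linear interpolation to the non-smooth kernel $\mathbf 1_{\lfloor t\rfloor=\lfloor u\rfloor}$.

Write $S^{(n)}_{st}(X)=\int_{s<u_1<\dots<u_n<t}dX_{u_1}\otimes\dots\otimes dX_{u_n}$. Let $\|\cdot\|_p$ be the $L^p$ norm, and $\Delta_\gamma$ the $\gamma$-H\"older rough path distance on a fixed interval $[0,T]$. Here is the main result.

\begin{Theorem}\label{th:main}
For every $\alpha\in(0,1)$ there are a filter $k$, independent of $d$, and a rough path $\mathbf B$ over $B$, $\gamma$-H\"older for all $\gamma<\alpha$, with the following properties.
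\begin{enumerate}
\item For $1\le n\le N$ and $p<\infty$ there is $C$ such that, for all $s<t$ and $\eps>0$,
\begin{align}
\|\mathbf B^{(n)}_{st}\|_p&\le C(t-s)^{n\alpha},\label{est1}\\
\|S^{(n)}_{st}(B^\eps)-\mathbf B^{(n)}_{st}\|_p&\le C\min(\eps,t-s)^\alpha\,(t-s)^{(n-1)\alpha}.\label{est2}
\end{align}
\item If $0<\gamma<\alpha$, $0<\theta<\alpha-\gamma$ and $p<\infty$, then $\|\Delta_\gamma(S(B^\eps),\mathbf B)\|_p=O(\eps^\theta)$.
\item $\mathbf B^{(n)}_{st}$ is a Wiener polynomial of degree at most $n$ in the increments of $B$ before time $t$. For $\tau\in\R$, $\lambda>0$ and $O\in O(d)$, the families $(\mathbf B^{(n)}_{\tau+\lambda s,\tau+\lambda t})_{n,s,t}$ and $(\lambda^{n\alpha}O^{\otimes n}\mathbf B^{(n)}_{st})_{n,s,t}$ have the same law.
\end{enumerate}
\end{Theorem}

Away from the critical indices no probability is needed.

\begin{Theorem}\label{th:path}
For $\frac1{N+1}<\alpha<\frac1N$ the filter of Theorem \ref{th:main} can be chosen to depend only on $N$, and to have the following further property. For every path $\Gamma:\R\to\R^d$ with finite H\"older seminorm $[\Gamma]_\alpha$ there is an $\alpha$-H\"older rough path $\X$ over $\Gamma$ such that
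\[
|S^{(n)}_{st}(\Gamma^\eps)-\X^{(n)}_{st}|\le C[\Gamma]_\alpha^n\min(\eps,t-s)^\alpha(t-s)^{(n-1)\alpha}
\]
for all $n\le N$, $s<t$ and $\eps>0$.
\end{Theorem}

Our filter is periodic rather than translation invariant, and it has a long tail. Neither feature can be removed.

\begin{Theorem}\label{th:nogo}
Let $\alpha\le1/4$ and $d=2$. Let $(X^i)$ be centered Gaussian processes with $C^1$ paths, satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] Each $X^i$ has stationary increments, and $X^i\to B$ in finite-dimensional distributions.
\item[(b)] $X^i=B^{\eps_i}$ with $\eps_i\to0$, for a filter such that $|k(t,u)|\le f(t-u)$ with $f\in L^1(\R)$, and $X^i_1\to B_1$ in probability.
\end{enumerate}
Then the L\'evy areas of the $X^i$ over $[0,1]$ are not tight.
\end{Theorem}

If one gives up the fixed filter and the rate, all possible limits can be described. Let $\mathcal W_n$ be the $n$-th homogeneous chaos of $B$, and $\mathcal P_n=\mathcal W_n\oplus\mathcal W_{n-2}\oplus\cdots$.

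\begin{Theorem}\label{th:all}
Let $\frac1{N+1}<\gamma<\beta<\alpha$, and let $\mathbf Y$ be a random $\beta$-H\"older rough path over $B$ on $[0,T]$. The following are equivalent.
\begin{enumerate}
\item[(i)] The coordinates of $\mathbf Y^{(n)}_{st}$ belong to $\mathcal P_n$ for all $n\le N$ and $s<t$.
\item[(ii)] There are smooth processes $X^i$, with all coordinates of $X^i_t$ in $\mathcal W_1$, such that $\Delta_\gamma(S(X^i),\mathbf Y)\to0$ in probability.
\end{enumerate}
\end{Theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The existence of some rough path satisfying \eqref{est1} and property 3 is known \cite{CQ,Xu}. What is new in Theorem \ref{th:main} is the approximation, that is, \eqref{est2} and property 2. Theorem \ref{th:all} shows that the rough paths of \cite{U3} and \cite{NT} are also limits of Gaussian approximations.
\item The continuity of the It\^o--Lyons map \cite[Ch.~10]{FV} turns property 2 into a Wong--Zakai theorem for every Hurst index. For $V\in C_b^\infty$, the solutions of $\dot y=V(y)\dot B^\eps$ converge to the solution of $dy=V(y)\,d\mathbf B$, uniformly on $[0,T]$ and in probability. By Borel--Cantelli the convergence is almost sure along $\eps=1/i$.
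\item No filter achieves an exponent $\theta>\alpha-\gamma$. Indeed $\|B^\eps_{\delta\eps}\|_2\le C\delta\eps^\alpha$ by \eqref{speed} below, while $\|B_{\delta\eps}\|_2\ge(\delta\eps)^\alpha$. A small fixed $\delta$ gives $\|\Delta_\gamma\|_2\ge c\,\eps^{\alpha-\gamma}$.
\item Several ideas are borrowed. Ordering the scales, and working on the deterministic kernel rather than on the random variable, come from \cite{U1,U3}. Our recursion in the scale is in the spirit of the flow equation method \cite{Du,ChF}. Lie algebra valued velocities are used in \cite{BFPP,Xu}, and Xu also treats critical indices by centering and decorrelation. Producing brackets by small loops goes back to Chow's theorem, and appears for Wong--Zakai limits in \cite{Su,FO}.
\end{enumerate}

Section 1 fixes notation and proves a version of Chow's theorem with infinitely many letters. Section 2 encodes the counterterms as a connection on a half-plane, and Section 3 turns this connection into a filter. Section 4 bounds its curvature, which is needed only at critical indices. Theorems \ref{th:main} and \ref{th:path} are proved in Section 5, and Theorems \ref{th:nogo} and \ref{th:all} in Section 6.

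\section{Rough paths and loops}

\subsection{Notation and standard facts}

We work in the algebra $\mathbb T=\bigoplus_{n=0}^N(\R^d)^{\otimes n}$, in which products of degree greater than $N$ vanish. The degree $n$ part of $g$ is $g^{(n)}$. Let $\mathfrak g\subset\mathbb T$ be the Lie algebra generated by $\R^d$, and $G=\exp\mathfrak g$. The Dynkin map is the linear map
\[
D(x_1x_2\cdots x_n)=[x_1,[x_2,\dots,[x_{n-1},x_n]\dots]].
\]
For an integrable function $f:[s,t]\to\mathfrak g$, the ordered exponential
\[
\mathcal E_s^t(f)=1+\sum_{j=1}^N\int_{s<u_1<\dots<u_j<t}f(u_1)\cdots f(u_j)\,du
\]
solves $\partial_t\mathcal E_s^t=\mathcal E_s^tf(t)$ and belongs to $G$. The signature of a smooth path is $S_{st}(X)=\mathcal E_s^t(\dot X)$.

\begin{Definition}\label{def:rp}
A $\gamma$-H\"older rough path over $\Gamma$ is a family $\X_{st}\in G$, $s\le t$, such that $\X^{(1)}_{st}=\Gamma_t-\Gamma_s$, the Chen relation $\X_{su}\X_{ut}=\X_{st}$ holds, and $|\X^{(n)}_{st}|\le C(t-s)^{n\gamma}$ on compact intervals. We set
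\[
\Delta_\gamma(\X,\mathbf Y)=\max_{1\le n\le N}\ \sup_{0\le s<t\le T}\frac{|\X^{(n)}_{st}-\mathbf Y^{(n)}_{st}|}{(t-s)^{n\gamma}}.
\]
\end{Definition}

Membership in $G$ is equivalent to the shuffle property. In \cite{U3} the letters of a word are listed in the opposite order. We use four standard facts.

\begin{enumerate}
\item[(F1)] (Kolmogorov's criterion, \cite[App.~A.3]{FV}.) Let $\X,\mathbf Y$ be random $G$-valued families on $[0,T]$ satisfying the Chen relation. Suppose that, for all $n\le N$ and $p<\infty$,
\[
\|\X^{(n)}_{st}\|_p+\|\mathbf Y^{(n)}_{st}\|_p\le C_p(t-s)^{n\beta},\qquad
\|\X^{(n)}_{st}-\mathbf Y^{(n)}_{st}\|_p\le C_p\,\delta\,(t-s)^{n\beta}.
\]
Then for $\gamma<\beta$ they have $\gamma$-H\"older versions, and $\|\Delta_\gamma(\X,\mathbf Y)\|_p\le C'_p\delta$.
\item[(F2)] (\cite[Ch.~8]{FV}.) If $\frac1{N+1}<\gamma<\beta\le\frac1N$, every $\beta$-H\"older rough path on $[0,T]$ is a $\Delta_\gamma$-limit of signatures of smooth paths.
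\item[(F3)] (\cite[Ch.~3, 5, 6]{Ja}.) One has $\mathcal P_n\mathcal P_{n'}\subset\mathcal P_{n+n'}$. All $L^p$ norms, $1\le p<\infty$, are equivalent on $\mathcal P_n$. This space is closed under convergence in probability, and its tight subsets are bounded in $L^2$.
\item[(F4)] Put $\hat\phi(\xi)=\int\phi(v)e^{-iv\xi}dv$. A scalar fBm satisfies $\E[\int\phi\,dB\int\psi\,dB]=\int\overline{\hat\phi}\,\hat\psi\,d\mu$, where $\mu(d\xi)=c_\alpha|\xi|^{1-2\alpha}d\xi$ and $c_\alpha>0$. The Fourier transform of $\mu$ is the distribution $\frac12(|v|^{2\alpha})''$, which equals $\alpha(2\alpha-1)|v|^{2\alpha-2}$ away from $0$.
\end{enumerate}

\subsection{Chow's theorem for rapidly decreasing series}

Take an alphabet of letters $y_{jl}$, $j\ge0$, $l\ge1$, with weights $\omega(y_{jl})=j+l$. The weight of a word is the product of the weights of its letters. Let $\mathcal T=\bigoplus_{n=0}^N\mathcal T_n$ be the space of real series $c=\sum_wc_ww$, over words of length at most $N$, such that
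\[
|c|_M:=\sum_w\omega(w)^M|c_w|<\infty\qquad\text{for all }M\ge0 .
\]
With truncated concatenation $\mathcal T$ is a Fr\'echet algebra. Each norm $|\cdot|_M$ is submultiplicative, and $D$ is continuous.

Let $\mathcal L_n$ be the closure of the Lie polynomials of degree $n$. Then $D\mathcal T_n\subset\mathcal L_n$, and the Dynkin--Specht--Wever identity $Dz=nz$ extends to $z\in\mathcal L_n$ by continuity. Put $\mathcal L=\bigoplus_{n\ge1}\mathcal L_n$ and $\mathcal G=\exp\mathcal L$. This is a closed group, and it contains $\mathcal E_0^1(f)$ for every continuous $f:[0,1]\to\mathcal L$. To see this, project onto a finite subalphabet, where the statements are classical, and let the subalphabet increase.

Call $h:[0,1]\to\mathcal T_1$ \emph{admissible} if it is $C^\infty$ and its derivatives of all positive orders vanish at $0$ and $1$.

\begin{Lemma}\label{lem:chow}
Every $g\in\mathcal G$ is the signature $S_{01}(h)$ of an admissible path.
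\end{Lemma}

\begin{proof}
Write $O(n+1)$ for terms of degree greater than $n$. We first show that for each $z\in\mathcal L_n$ some admissible path has signature $1+z+O(n+1)$.

Fix a smooth path $\eta:[0,1]\to\R^n$, constant near both endpoints, with signature $1+D(e_1\cdots e_n)+O(n+1)$. An iterated commutator of the coordinate segments has this property. With $c=z/n$ we have $z=\sum_wc_wD(w)$. For a word $w=x_1\cdots x_n$, define a linear map $L_w:\R^n\to\mathcal T_1$ by
\[
L_we_1=\operatorname{sgn}(c_w)|c_w|^{1/n}x_1,\qquad L_we_i=|c_w|^{1/n}x_i\quad(i\ge2).
\]
The path $L_w\eta$ has signature $1+c_wD(w)+O(n+1)$.

List the words of length $n$ as $w_1,w_2,\dots$ in order of nondecreasing weight. At most $R^2$ letters have weight $\le R$, so $i\le\omega(w_i)^{2n}$. Let $h$ run through a translate of $L_{w_i}\eta$ during the interval $[1-\frac1i,1-\frac1{i+1}]$, for $i=1,2,\dots$ in turn. On that interval, for $q\ge1$,
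\[
|\partial_t^qh|_M\le C_q\,(i(i+1))^q\,|c_{w_i}|^{1/n}\,\omega(w_i)^M .
\]
This tends to $0$ as $i\to\infty$, because $c_w$ decays faster than any power of $\omega(w)$. Hence $h$ extends to an admissible path on $[0,1]$. By the Chen relation and the continuity of $t\mapsto S_{0t}(h)$, its signature is $1+z+O(n+1)$.

Now let $g\in\mathcal G$. Suppose that an admissible path has signature $g'$ with $g'^{-1}g=1+z+O(n+1)$ and $z\in\mathcal T_n$. For $n=1$ the constant path will do. Taking the logarithm shows that $z\in\mathcal L_n$. Appending the path just constructed gives an admissible path whose signature $g''$ satisfies $g''^{-1}g=1+O(n+1)$. After $N$ steps the signature is $g$.
\end{proof}

\section{Reformulation on the time--scale half-plane}

In Sections 2--4, a \emph{test function} is a real element of $C_c^\infty((2,3))$. For a tempered path $\Gamma$, a test function $\psi$, $t\in\R$ and $r>0$, put
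\begin{equation}\label{avg}
\Gamma_\psi(t,r)=\int\psi\Big(\frac{t-u}r\Big)d\Gamma_u=\int\psi'(v)\,(\Gamma_{t-rv}-\Gamma_t)\,dv .
\end{equation}
This is a smooth function, and $\partial_t\Gamma_\psi=r^{-1}\Gamma_{\psi'}$. Fix a test function $\rho\ge0$ of integral $1$, and let $\sigma(v)=-v\rho(v)$. The derivatives in $t$ and in $r$ of the mollified path $\int\rho(v)\Gamma_{t-rv}dv$ are respectively
\[
a_1=r^{-1}\Gamma_\rho,\qquad b_1=r^{-1}\Gamma_\sigma .
\]
For $2\le n\le m$ define $a_n(t,r)=\int_r^\infty[b_1,a_{n-1}](t,q)\,dq$. Explicitly,
\begin{equation}\label{an}
a_n(t,r)=\int_{r<r_1<\dots<r_{n-1}}
D\big(\Gamma_\sigma(t,r_1)\cdots\Gamma_\sigma(t,r_{n-1})\,\Gamma_\rho(t,r_{n-1})\big)\,
\frac1{r_{n-1}}\prod_{i=1}^{n-1}\frac{dr_i}{r_i}.
\end{equation}

If $\alpha$ is critical and $N\ge4$, we allow one more term, of degree $m$. Let $\tilde b(t,r)$ be a finite linear combination of expressions $r^{-1}D(\Gamma_{\psi_1}\cdots\Gamma_{\psi_m})(t,r)$, to be chosen in Lemma \ref{lem:mean}, and let
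\begin{equation}\label{atilde}
\tilde a(t,r)=-\int_r^\infty\partial_t\tilde b(t,q)\,dq .
\end{equation}
By the Leibniz rule, $\tilde a$ is a finite linear combination of integrals of the form $\int_r^\infty D(\Gamma_{\psi_1}\cdots\Gamma_{\psi_m})(t,q)\,q^{-2}dq$. In all other cases we set $\tilde a=\tilde b=0$.

For some $\kappa\in(0,1/m)$ we have $\Gamma_\psi(t,r)=O(r^\kappa)$ as $r\to\infty$, locally uniformly in $t$. So all these integrals converge absolutely and define smooth functions.

\begin{Definition}[connection and curvature]
Put
\[
a=a_1+\dots+a_m+\tilde a,\qquad b=b_1+\tilde b,\qquad F=\partial_ra-\partial_tb-[a,b].
\]
The horizontal transport at height $r$ is $H^r_{st}=\mathcal E_s^t(a(\cdot,r))\in G$.
\end{Definition}

Thus $H^r$ is the signature of the mollified path, corrected by the counterterms $a_2,\dots,a_m,\tilde a$.

\begin{Lemma}\label{lem:conn}
\begin{enumerate}
\item[(i)] If $\alpha$ is not critical, then $F=0$. If $\alpha$ is critical, then $F$ is homogeneous of degree $N$, and
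\begin{equation}\label{curv}
F=[b_1,a_m]+[b_1,\tilde a]-[a_1,\tilde b].
\end{equation}
\item[(ii)] If $\Gamma$ is replaced by $u\mapsto\Gamma_{\tau+\lambda u}$, then $a$, $b$, $F$ at $(t,r)$ are replaced by $\lambda a$, $\lambda b$, $\lambda^2F$ at $(\tau+\lambda t,\lambda r)$, and $H^r_{st}$ is replaced by $H^{\lambda r}_{\tau+\lambda s,\tau+\lambda t}$.
\item[(iii)] If $\Gamma=B$, or if $\Gamma$ is deterministic with $[\Gamma]_\alpha\le1$, then for all $n$ and $p<\infty$,
\begin{equation}\label{ab}
\|a^{(n)}(t,r)\|_p+\|b^{(n)}(t,r)\|_p\le C_p\,r^{n\alpha-1}.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\partial_ra_1=\partial_tb_1$, $\partial_r\tilde a=\partial_t\tilde b$, and $\partial_ra_n=[a_{n-1},b_1]$ for $2\le n\le m$. Hence all terms of $F$ of degree at most $m$ cancel. The terms of degree $m+1$ are those in \eqref{curv}, and degrees above $N$ vanish. This proves (i).

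For (ii), note that $\Gamma_\psi(t,r)$ is replaced by $\Gamma_\psi(\tau+\lambda t,\lambda r)$, and change variables. For (iii), \eqref{avg} gives $\|\Gamma_\psi(t,r)\|_p\lesssim r^\alpha$. Now use H\"older's inequality, induction on $n$, and $\int_r^\infty q^{n\alpha-2}dq\lesssim r^{n\alpha-1}$ for $n\le m$.
\end{proof}

\section{Definition of the filter}

\begin{Proposition}\label{prop:filter}
There is a filter $k$, depending only on $N$, $m$, $\rho$ and the formula chosen for $\tilde b$, with the following property. For every tempered path $\Gamma$, in any dimension, and every $\eps>0$,
\begin{equation}\label{exact}
S_{st}(\Gamma^\eps)=H^\eps_{st}\qquad\text{for all }s\le t\text{ in }\eps\mathbb Z .
\end{equation}
\end{Proposition}

\begin{proof}
We write $H^1_{01}$ as the image of a single element of $\mathcal G$, independent of $\Gamma$, and apply Lemma \ref{lem:chow} to that element.

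\emph{Step 1: the letters.} Fix $\chi\in C_c^\infty((0,7))$ equal to $1$ on $[1,6]$. For $j\ge0$ and $l\ge1$ put
\[
\phi_{jl}(u)=\delta_j\,\chi(v)\sin(\pi lv/7),\qquad v=-2^{-j}u,\qquad\delta_j=2^{\sqrt j-j/m}.
\]
This function is supported in $(-7\cdot2^j,0)$. Therefore
\begin{equation}\label{atoms}
|\partial_u^i\phi_{jl}(u)|\le C_{i,\kappa}\,l^i\,(1+|u|)^{-\kappa-i}\qquad(i\ge0,\ 0<\kappa<1/m).
\end{equation}
In particular $|\int\phi_{jl}\,d\Gamma|\le C_\Gamma\,l$ for tempered $\Gamma$. So $y_{jl}\mapsto\int\phi_{jl}\,d\Gamma$ extends to a continuous morphism of graded algebras $\ev_\Gamma:\mathcal T\to\mathbb T$.

\emph{Step 2: the averages.} Let $\psi$ be a test function, $t\in[0,1]$, and $2^j\le r<2^{j+1}$ with $j\ge0$. The function $f(v)=\psi((t+2^jv)/r)$ is supported in $[1,6]$, and each of its derivatives is bounded uniformly in $(t,r)$. Its sine expansion on $[0,7]$ gives
\[
f(v)=\sum_{l\ge1}f_l(t,r)\,\chi(v)\sin(\pi lv/7),\qquad |f_l(t,r)|\le C_Ml^{-M}\quad\text{for all }M.
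\]
Define $\mathsf x_\psi(t,r)=\delta_j^{-1}\sum_lf_l(t,r)\,y_{jl}\in\mathcal T_1$. It is continuous in $(t,r)$ on each strip $2^j\le r<2^{j+1}$, and $\ev_\Gamma\mathsf x_\psi(t,r)=\Gamma_\psi(t,r)$. Moreover, for every $M$,
\begin{equation}\label{xbound}
|\mathsf x_\psi(t,r)|_M\lesssim(1+j)^M2^{-\sqrt j}\,2^{j/m}\lesssim\frac{r^{1/m}}{(1+\log r)^2}.
\end{equation}

\emph{Step 3: the transport.} Replace each $\Gamma_\psi$ by $\mathsf x_\psi$ in the formulas for $a_1(t,1),\dots,a_m(t,1)$ and $\tilde a(t,1)$, and call the sum $\mathsf a(t)$. The integrals converge absolutely in every norm $|\cdot|_M$, uniformly for $t\in[0,1]$. Indeed, by \eqref{xbound} and $n\le m$, the integrand of \eqref{an} is bounded by a constant times
\[
r_{n-1}^{n/m-1}\prod_i(1+\log r_i)^{-2}\le\prod_i(1+\log r_i)^{-2},
\]
which is integrable on $[1,\infty)^{n-1}$ for $\prod_idr_i/r_i$. The integrands in $\tilde a$ are $O(q^{-1}(1+\log q)^{-2})$. Thus $\mathsf a:[0,1]\to\mathcal L$ is continuous, and $\ev_\Gamma\mathsf a(t)=a(t,1)$. The element $g=\mathcal E_0^1(\mathsf a)\in\mathcal G$ satisfies $\ev_\Gamma g=H^1_{01}$ for every tempered $\Gamma$.

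\emph{Step 4: the kernel.} Lemma \ref{lem:chow} gives an admissible path $h=\sum h_{jl}\,y_{jl}$ with signature $g$. Put
\begin{equation}\label{kernel}
k(t,u)=\sum_{j,l}\dot h_{jl}(t)\,\phi_{jl}(u),\qquad 0\le t\le1 .
\end{equation}
By \eqref{atoms} the series can be differentiated term by term, and
\[
|\partial_t^q\partial_u^ik(t,u)|\le C_{i,\kappa}\,|\partial_t^{q+1}h(t)|_i\,(1+|u|)^{-\kappa-i}.
\]
The function $k$ vanishes for $u\ge0$, and it vanishes with all its derivatives at $t=0$ and $t=1$. Its extension by $k(t+1,u+1)=k(t,u)$ is therefore a filter.

For $\eps=1$ and $t\in[0,1]$, definition \eqref{approx} reads $\dot\Gamma^1_t=\ev_\Gamma\dot h(t)$. Hence
\[
S_{01}(\Gamma^1)=\ev_\Gamma S_{01}(h)=\ev_\Gamma g=H^1_{01}.
\]
Apply this identity to the path $u\mapsto\Gamma_{\eps(i+u)}$, $i\in\mathbb Z$. Periodicity of $k$ and Lemma \ref{lem:conn}(ii) give \eqref{exact} on $[i\eps,(i+1)\eps]$. Both sides of \eqref{exact} satisfy the Chen relation, so the general case follows.
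\end{proof}

We also record a bound valid for any filter. Since $\int\partial_uk(t,u)\,du=0$,
\[
\dot\Gamma^\eps_t=-\eps^{-1}\int(\partial_uk)(t/\eps,v)\,(\Gamma_{\eps v}-\Gamma_t)\,dv .
\]
Take $\kappa\in(\alpha,1/m)$ in \eqref{filter}. For $\Gamma$ as in Lemma \ref{lem:conn}(iii) we get
\begin{equation}\label{speed}
\|\dot\Gamma^\eps_t\|_p\le C_p\,\eps^{\alpha-1}.
\end{equation}

\section{Main bound for the curvature}

In this section $\alpha=1/N$ and $\Gamma=B$. The curvature is homogeneous of degree $N$ in $B$. By Lemma \ref{lem:conn}(ii) and self-similarity,
\begin{equation}\label{Fscale}
\big(F(s+ru,r)\big)_{u\in\R}\ \overset{\rm law}{=}\ \big(r^{-1}F(u,1)\big)_{u\in\R}.
\end{equation}
A nonzero mean of $F$ would thus produce a logarithmic divergence at $r=0$. The purpose of $\tilde b$ is to cancel this mean without breaking scale invariance.

\begin{Lemma}\label{lem:mean}
One can choose $\tilde b$, independently of $d$, so that $\E F=0$.
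\end{Lemma}

\begin{proof}
By \eqref{Fscale} it is enough to consider the point $(0,1)$. If $N$ is odd, take $\tilde b=0$; then $F$ is odd in $B$ and has mean zero.

Let $N$ be even. For each pairing $P$ of $\{1,\dots,N\}$, number the pairs $0,\dots,N/2-1$, giving the number $0$ to the pair that contains $1$. Let $P(i)$ be the number of the pair containing $i$, and put
\[
I_P=\sum_{i_0,\dots,i_{N/2-1}=1}^de_{i_{P(1)}}\otimes\dots\otimes e_{i_{P(N)}} .
\]
By \eqref{an} and Wick's formula,
\begin{equation}\label{anomaly}
\E[b_1,a_m](0,1)=\sum_Pc_P\,D(I_P),
\end{equation}
with real numbers $c_P$ independent of $d$. If $N=2$, then $D(I_P)=\sum_i[e_i,e_i]=0$ and we are done. Assume from now on that $N\ge4$.

The covariance in (F4) is positive definite on test functions. Put $\psi_0=\rho$. By Gram--Schmidt, choose test functions $\psi_1,\dots,\psi_{N/2-1}$ such that the vectors $B_{\psi_j}(0,1)$, $j\ge0$, are independent, and standard Gaussian for $j\ge1$. Set
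\[
\tilde b_P=r^{-1}D\big(B_{\psi_{P(2)}}\cdots B_{\psi_{P(N)}}\big),
\]
and define $\tilde a_P$ from it by \eqref{atilde}. Since $a_1$ and $b_1$ lie in the first chaos, only the first chaos projections of $\tilde a_P$ and $\tilde b_P$ contribute to the mean of \eqref{curv}.

The variable $\tilde b_P(t,r)$ is linear in $B_\rho(t,r)$. It is quadratic in each of the other $N/2-1$ vectors $B_{\psi_j}(t,r)$, which have covariance $r^{2\alpha}\mathrm{Id}$. By independence, its first chaos projection is obtained by averaging over those vectors. Since $(N-2)\alpha-1=-2\alpha$, this projection is
\[
r^{-2\alpha}A_PB_\rho(t,r),\qquad\text{where $A_P$ is linear and }\sum_i[e_i,A_Pe_i]=D(I_P).
\]
The projection of $\tilde a_P(0,1)$ is then $-A_P\int_1^\infty q^{-1-2\alpha}B_{\rho'}(0,q)\,dq$. Consequently
\[
\E\big([b_1,\tilde a_P]-[a_1,\tilde b_P]\big)(0,1)=c_*D(I_P),
\]
where, in terms of a scalar fBm,
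\[
c_*=-\int_1^\infty q^{-1-2\alpha}\,\E\big[B_\sigma(0,1)B_{\rho'}(0,q)\big]\,dq-\E\big[B_\rho(0,1)^2\big].
\]

It remains to show that $c_*\ne0$. Put $\Psi(\xi)=\int_\xi^\infty y^{1-2\alpha}\hat\rho(y)\,dy$. We have $\hat\sigma=-i(\hat\rho)'$ and, for $\xi>0$,
\[
\int_1^\infty q^{-1-2\alpha}\,q\,\widehat{\rho'}(q\xi)\,dq=i\,\xi^{2\alpha-1}\Psi(\xi).
\]
The same integral with absolute values is $O(\xi^{2\alpha-1})$, so Fubini's theorem applies. By (F4),
\begin{align*}
c_*&=2c_\alpha\operatorname{Re}\int_0^\infty\Big(\overline{(\hat\rho)'}\,\Psi+\overline{\hat\rho}\,\Psi'\Big)d\xi
=-2c_\alpha\operatorname{Re}\Psi(0)\\
&=-\int\hat\rho\,d\mu=\alpha(1-2\alpha)\int\rho(v)\,v^{2\alpha-2}\,dv>0 .
\end{align*}
The choice $\tilde b=-c_*^{-1}\sum_Pc_P\tilde b_P$ cancels \eqref{anomaly}.
\end{proof}

We keep this choice of $\tilde b$ from now on.

\begin{Proposition}\label{prop:curv}
For all $s<t$, $r>0$ and $p<\infty$,
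\begin{equation}\label{flux}
\Big\|\int_s^tF(u,r)\,du\Big\|_p\le C_p\,r^{\alpha-1}(t-s)^{1-\alpha}.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{Fscale} and (F3), it is enough to show that $\|\int_0^LF(u,1)\,du\|_2\lesssim L^{1-\alpha}$ for all $L>0$.

By \eqref{an}, \eqref{atilde} and \eqref{curv}, each coordinate of $F(u,1)$ is a finite sum of integrals $\int\Pi_{\mathbf r}(u)\,\nu(d\mathbf r)$ over $\mathbf r\in[1,\infty)^N$. Here $\Pi_{\mathbf r}(u)$ is a product of $N$ Gaussian variables of bounded variance, the $i$-th being a coordinate of $r_i^{-\alpha}B_{\psi_i}(u,r_i)$ for some test function $\psi_i$. The signed measure $\nu$ satisfies
\begin{equation}\label{tail}
|\nu|\{\max_ir_i\ge R\}\lesssim\int_R^\infty q^{m\alpha-2}dq\lesssim R^{-\alpha}\qquad(R\ge1),
\end{equation}
because $m\alpha=1-\alpha$. Since $\E F=0$, we may replace each $\Pi_{\mathbf r}$ by $\Pi_{\mathbf r}-\E\Pi_{\mathbf r}$.

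Fix $\mathbf r$ and let $R=\max_ir_i$. If $|u|\ge6R$, a factor of $\Pi_{\mathbf r}(0)$ and a factor of $\Pi_{\mathbf r}(u)$ involve increments on intervals at distance at least $|u|/2$. By (F4), their covariance is at most $C(1-2\alpha)(R/|u|)^{2-2\alpha}$ in absolute value. Every term in Wick's formula for $\operatorname{Cov}(\Pi_{\mathbf r}(0),\Pi_{\mathbf r}(u))$ contains such a covariance. This function of $u$ is therefore uniformly bounded, and its $L^1$ norm is $O(R)$. By stationarity,
\[
\Big\|\int_0^L(\Pi_{\mathbf r}-\E\Pi_{\mathbf r})(u)\,du\Big\|_2\lesssim L\min(1,R/L)^{1/2}.
\]

If $\alpha=1/2$, then $F=[b_1,a_1]$, only $R=1$ occurs, and the claim follows. If $\alpha<1/2$, Minkowski's inequality and \eqref{tail} give the bound
\[
\sum_{j\ge0}2^{-j\alpha}L\min(1,2^j/L)^{1/2}\lesssim L^{1-\alpha}.\qedhere
\]
\end{proof}

\section{Proof of the H\"older and convergence estimates}

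We prove Theorems \ref{th:main} and \ref{th:path} together, with the filter of Proposition \ref{prop:filter}. Either $\Gamma=B$, or $\alpha$ is not critical and $\Gamma$ is deterministic with $[\Gamma]_\alpha\le1$. The normalization is harmless, since level $n$ of every object below is homogeneous of degree $n$ in $\Gamma$. For non-critical $\alpha$ we have $m=N$ and $\tilde b=0$, so the filter depends on $\alpha$ only through $N$.

Say that a $G$-valued random variable $g$ has \emph{size} $\ell$ if $\|g^{(n)}\|_p\le C_p\ell^{n\alpha}$ for all $n\le N$ and $p<\infty$. The constants must not depend on the times and scales involved. By H\"older's inequality, products and inverses of variables of size $\ell$ have size $\ell$. Likewise $\mathcal E_s^t(f)$ has size $\ell$ if $\int_s^t\|f^{(n)}(u)\|_p\,du\lesssim\ell^{n\alpha}$ for all $n$ and $p$.

\medskip
\emph{Step 1: definition of the limit.} By \eqref{ab}, the vertical transport $V^t_r=\mathcal E_0^r(b(t,\cdot))$ is well defined and has size $r$. If $t-s\le r$, then $H^r_{st}$ has size $t-s$, because $(t-s)r^{n\alpha-1}\le(t-s)^{n\alpha}$. Put
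\[
\Phi^r_{st}=\int_0^r\Big(\int_s^tF(u,q)\,du\Big)dq .
\]
This vanishes unless $\alpha$ is critical. In the critical case it is a Lie element of degree $N$, and \eqref{flux} gives
\begin{equation}\label{Phi}
\|\Phi^r_{st}\|_p\lesssim r^\alpha(t-s)^{(N-1)\alpha}.
\end{equation}
We shall use repeatedly that $gzg'=z$ whenever $g,g'\in G$ and $z$ has degree $N$.

Duhamel's formula and the product rule give
\begin{gather*}
\partial_rH^r_{st}=\int_s^tH^r_{su}\,\partial_ra(u,r)\,H^r_{ut}\,du,\\
\partial_u\big(H^r_{su}\,b(u,r)\,H^r_{ut}\big)=H^r_{su}\,\big(\partial_ub+[a,b]\big)(u,r)\,H^r_{ut}.
\end{gather*}
Since $\partial_ra=\partial_ub+[a,b]+F$, it follows that
\[
\partial_rH^r_{st}=H^r_{st}\,b(t,r)-b(s,r)\,H^r_{st}+\int_s^tF(u,r)\,du .
\]
Together with $\partial_rV^t_r=V^t_r\,b(t,r)$, this shows that
\begin{equation}\label{defX}
\X_{st}:=V^s_r\,H^r_{st}\,(V^t_r)^{-1}-\Phi^r_{st}
\end{equation}
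does not depend on $r>0$.

The variable $\X_{st}$ belongs to $G$, since subtracting $\Phi^r_{st}$ amounts to multiplying by $\exp(-\Phi^r_{st})$. Using the same $r$ on adjacent intervals gives the Chen relation. The first level is $\Gamma_t-\Gamma_s$, because $a_1$ and $b_1$ are the derivatives of the mollified path. Finally, the choice $r=t-s$ shows that $\X_{st}$ has size $t-s$.

In the deterministic case $\X$ is therefore an $\alpha$-H\"older rough path. For fBm we have proved \eqref{est1}, and we let $\mathbf B$ be the continuous version of $\X$ given by (F1).

\medskip
\emph{Step 2: convergence.} If $t-s\le\eps$, then $S_{st}(\Gamma^\eps)$ has size $t-s$ by \eqref{speed}. So does $\X_{st}$, and \eqref{est2} follows.

If $t-s>\eps$, let $s'\le t'$ be the first and last points of $\eps\mathbb Z$ in $[s,t]$. By \eqref{exact}, and \eqref{defX} with $r=\eps$,
\begin{equation}\label{sandwich}
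S_{st}(\Gamma^\eps)=S_{ss'}(\Gamma^\eps)\,H^\eps_{s't'}\,S_{t't}(\Gamma^\eps)=U\,\X_{st}\,U'+\Phi^\eps_{s't'},
\end{equation}
where
\[
U=S_{ss'}(\Gamma^\eps)\,(V^{s'}_\eps)^{-1}\,\X_{ss'}^{-1},\qquad
U'=\X_{t't}^{-1}\,V^{t'}_\eps\,S_{t't}(\Gamma^\eps).
\]
Both $U$ and $U'$ have size $\eps$. Level $n$ of $U\X_{st}U'-\X_{st}$ is the sum of the terms $U^{(i)}\X_{st}^{(n-i-j)}U'^{(j)}$ with $1\le i+j\le n$. Each has $L^p$ norm at most $C\eps^\alpha(t-s)^{(n-1)\alpha}$. The term $\Phi^\eps_{s't'}$ is covered by \eqref{Phi}. This proves \eqref{est2} and Theorem \ref{th:path}.

On $[0,T]$ the right side of \eqref{est2} is at most $C_T\,\eps^\theta(t-s)^{n(\alpha-\theta)}$. Property 2 follows from (F1) with $\beta=\alpha-\theta$.

\medskip
\emph{Step 3: symmetries.} The coordinates of $S^{(n)}_{st}(B^\eps)$ lie in $\mathcal P_n$ and depend only on increments before time $t$. Both properties pass to the limit. By Lemma \ref{lem:conn}(ii), formula \eqref{defX} commutes with the time changes $u\mapsto\tau+\lambda u$. It also commutes with linear maps of $\R^d$, and depends only on increments. The processes $B_{\tau+\lambda\,\cdot}-B_\tau$ and $\lambda^\alpha OB$ have the same law, which gives property 3. Theorem \ref{th:main} is proved.\hfill$\Box$

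\section{Obstructions and possible limits}

\subsection{Proof of Theorem \ref{th:nogo}}

Twice the L\'evy area of $X=(X(1),X(2))$ is
\[
\mathcal A(X)=\iint_{[0,1]^2}\operatorname{sgn}(v-u)\,\dot X_u(1)\,\dot X_v(2)\,du\,dv .
\]
By (F3), whose constants do not depend on the Gaussian space, it is enough to prove that $\operatorname{Var}\mathcal A(X^i)\to\infty$. Let $\varphi(z)=\int_0^1e^{ivz}dv$ and
\[
Q(\xi,\eta)=\iint_{[0,1]^2}\operatorname{sgn}(v-u)\,e^{i(u\xi+v\eta)}du\,dv
=\frac{2\varphi(\xi+\eta)-(1+e^{i\xi})\varphi(\eta)}{i\xi}.
\]
The function $Q$ is continuous and antisymmetric, and $|Q|\ge1/\xi$ when $\xi\ge10$ and $|\xi+\eta|\le1$. Since $\alpha\le1/4$, we recover the classical divergence
\begin{equation}\label{div}
\iint|Q|^2\,d\mu\,d\mu\ \gtrsim\int_{10}^\infty\xi^{-4\alpha}d\xi=\infty .
\end{equation}

(a) The continuous stationary process $\dot X^i$ has a finite, Hermitian, positive semidefinite matrix of spectral measures $(\mu^i_{jl})_{j,l=1,2}$. Wick's formula and the antisymmetry of $Q$ give
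\[
\operatorname{Var}\mathcal A(X^i)=\int|Q|^2d\nu^i,\qquad
\nu^i=\tfrac12\big(\mu^i_{11}\otimes\mu^i_{22}+\mu^i_{22}\otimes\mu^i_{11}\big)-\operatorname{Re}\big(\mu^i_{12}\otimes\mu^i_{21}\big).
\]
The measure $\nu^i$ is nonnegative. Indeed, positive semidefinite matrices $A,A'$ satisfy $|A_{12}A'_{21}|\le\frac12(A_{11}A'_{22}+A_{22}A'_{11})$, and we apply this to the densities with respect to $\mu^i_{11}+\mu^i_{22}$.

For each $\delta>0$, the covariance function of $X^i_{t+\delta}-X^i_t$ converges pointwise to that of $B_{t+\delta}-B_t$. By L\'evy's continuity theorem and polarization, the measures $|e^{i\delta\xi}-1|^2\xi^{-2}\mu^i_{jl}(d\xi)$ converge weakly to their analogues for $B$. The prefactor is positive for $|\xi|<2\pi/\delta$, and $\delta$ is arbitrary. Hence $\mu^i_{jl}\to\mathbf 1_{j=l}\,\mu$ vaguely, with locally bounded total variations. It follows that $\nu^i\to\mu\otimes\mu$ vaguely. Since $\nu^i\ge0$, \eqref{div} gives $\int|Q|^2d\nu^i\to\infty$.

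(b) Put $K(t,\xi)=\int k(t,u)e^{i(u-t)\xi}du$. This function is bounded and $1$-periodic in $t$. By the assumption on $k$, it tends to $K(t,0)$ as $\xi\to0$, uniformly in $t$. So for fixed $\xi$, the function $t\mapsto K(t/\eps,\eps\xi)$ converges weakly in $L^2[0,1]$ to the constant $c=\int_0^1K(t,0)\,dt$.

In the spectral representation (F4), $\dot B^\eps_t$ has kernel $e^{it\xi}K(t/\eps,\eps\xi)$ and $B_1$ has kernel $\varphi$. The kernel of $B^\eps_1$ thus tends to $c\varphi$ pointwise. On the other hand $B^{\eps_i}_1\to B_1$ in $L^2$, since the variables are jointly Gaussian. Hence $c=1$.

By independence of the components, $\operatorname{Var}\mathcal A(B^\eps)=\iint|Q_\eps|^2d\mu\,d\mu$, where
\[
Q_\eps(\xi,\eta)=\iint_{[0,1]^2}\operatorname{sgn}(v-u)\,e^{i(u\xi+v\eta)}K(u/\eps,\eps\xi)\,K(v/\eps,\eps\eta)\,du\,dv .
\]
The weak convergence above gives $Q_\eps\to Q$ pointwise. Fatou's lemma and \eqref{div} finish the proof.\hfill$\Box$

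\subsection{Proof of Theorem \ref{th:all}}

Assume (ii). The Riemann sums for $S^{(n)}_{st}(X^i)$ have coordinates in $\mathcal P_n$. This space is closed under convergence in probability, so (i) holds.

Assume (i). Convergence in probability is metrizable, so we may approximate $\mathbf Y$ in three successive steps.

\emph{Step 1: interpolation.} Cut $[0,T]$ into $M$ intervals of length $\delta$. For $z=(z_1,\dots,z_M)\in\mathfrak g^M$, let $\mathbf Z_{st}(z)=\mathcal E_s^t(f)$, where $f=z_i/\delta$ on the $i$-th interval. For fixed $M$ we have $|\mathbf Z_{st}(z)-\mathbf Z_{st}(z')|\le C|z-z'|(t-s)$, locally uniformly in $z,z'$. Hence $\mathbf Z(z)$ is a $1/N$-H\"older rough path, and it depends continuously on $z$ for $\Delta_\gamma$.

Take $z_i=\log\mathbf Y_{(i-1)\delta,i\delta}$. Then $\mathbf Z=\mathbf Z(z)$ agrees with $\mathbf Y$ between grid points. Moreover $|z_i^{(n)}|\le C\delta^{n\beta}$, with a random constant independent of $M$. Since $N\beta<1$, this gives $|\mathbf Z^{(n)}_{st}|\le C(t-s)^{n\beta}$ for $t-s\le\delta$. For $t-s>\delta$, let $s',t'$ be the first and last grid points in $[s,t]$. As in \eqref{sandwich},
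\[
\mathbf Z_{st}=(\mathbf Z_{ss'}\mathbf Y_{ss'}^{-1})\,\mathbf Y_{st}\,(\mathbf Y_{t't}^{-1}\mathbf Z_{t't}).
\]
In both cases $|\mathbf Z^{(n)}_{st}-\mathbf Y^{(n)}_{st}|\le C\min(\delta,t-s)^\beta(t-s)^{(n-1)\beta}$. So $\Delta_\gamma(\mathbf Z,\mathbf Y)\to0$ almost surely as $M\to\infty$.

\emph{Step 2: homogeneous polynomials.} Fix $M$. By (i) and (F3), the coordinates of $z_i^{(n)}$ lie in $\mathcal P_n$. Let $(g_j)$ be an orthonormal basis of $\mathcal W_1$. The monomials in the $g_j$ of degrees $n,n-2,\dots$ span a dense subspace of $\mathcal P_n$. A monomial of degree $n-2q$ is the $L^2$ limit, as $J\to\infty$, of its product with $(J^{-1}\sum_{j\le J}g_j^2)^q$. So the homogeneous polynomials of degree $n$ are dense in $\mathcal P_n$. By the continuity noted in Step 1, we may assume that each $z_i^{(n)}$ is a deterministic linear combination of terms
\[
g_{j_1}\cdots g_{j_n}\,D(e_{l_1}\cdots e_{l_n}),\qquad j_1,\dots,j_n\le J .
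\]

\emph{Step 3: deterministic loops.} Let $\Lambda:\R^{Jd}\to\R^d$ be the random linear map $e_{jl}\mapsto g_je_l$, extended to the tensor algebras. The term above equals $\Lambda D(e_{j_1l_1}\cdots e_{j_nl_n})$. Hence $\mathbf Z(z)=\Lambda\mathbf Z(\bar z)$, where $\mathbf Z(\bar z)$ is a \emph{deterministic} rough path in $\R^{Jd}$. By (F2) it is the $\Delta_\gamma$-limit of the signatures of deterministic smooth paths $h^i$. The processes $X^i=\Lambda h^i$ are smooth and lie in the first chaos, and $S(X^i)=\Lambda S(h^i)\to\mathbf Z(z)$ almost surely.\hfill$\Box$

\bigskip
We close with two comments on the scope of the results.
\begin{enumerate}
\item The limit \eqref{defX} does not depend on the loops chosen in Lemma \ref{lem:chow}, but its definition involves $\rho$ and $\tilde b$. We do not claim that it is canonical, or that it agrees with the rough path of \cite{CQ} when $1/4<\alpha<1/2$.
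\item Our filter is $O(|t-u|^{-\kappa})$ for every $\kappa<1/m$. For $\alpha\le1/4$, Theorem \ref{th:nogo}(b) excludes every $\kappa>1$. We do not know the best possible decay for a given $\alpha$.
\end{enumerate}

\end{document}
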